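\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\lt}{^{\rm lt}}
\newcommand{\ext}{{\mathcal Ext}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Smoothing semi-smooth stable surfaces]{Smoothing semi-smooth stable surfaces with small $K^2$}
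\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-normal semi-smooth stable complex surface with $K^2\le 2$ is smoothable and has unobstructed deformations, with no assumption on $p_g$ and $q$. The bound is optimal: for each value $K^2\ge 3$ both conclusions fail for some surface with $p_g=q=0$. For $K^2=3$ and $p_g=q=0$ we determine exactly which semi-smooth stable surfaces are limits of canonical models.
\smallskip

\noindent{\em 2020 Mathematics Subject Classification:} 14J10, 14D15, 14J29.

\noindent{\bf Keywords:} stable surface, pinch point, Campedelli surface, obstruction, smoothing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A complex surface is {\em semi-smooth} if each of its singular points is a double crossing $xy=0$ or a pinch point $u^2=v^2w$. A connected projective semi-smooth surface is {\em stable} if its canonical bundle is ample.

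Fantechi, Franciosi and Pardini \cite{FFP} proved that the non-normal semi-smooth stable surfaces with $K^2=1$ and $p_g=q=0$ are smoothable and give nonsingular points of the moduli stack. Here we find the exact range of $K^2$ in which these conclusions hold for all non-normal semi-smooth stable surfaces.

The proof in \cite{FFP} goes through the vanishing of $H^2(T_X)$, which can fail for $K^2=2$. We replace $H^2(T_X)$ by a smaller space that takes the pinch points into account. Let $Y$ be the double curve of $X$, let $B\subset Y$ be the divisor of pinch points, let $\cL$ be the line bundle $\cT^1_X|_Y$, and let $\bar\Omega_X$ be $\Omega_X$ modulo torsion. We call $X$ {\em special} if $K_X^2=2$, $\chi(\OO_X)=1$, and either $q(X)=1$, or $q(X)=0$ and $X$ has a connected \'etale $\Z_3^2$-cover.

\begin{thm}\label{thm: coh}
Let $X$ be a non-normal semi-smooth stable surface with $K_X^2\le2$. Then $Y$ is connected and
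\begin{itemize}
\item[{\rm(A)}] $\cL$ is globally generated of positive degree;
\item[{\rm(B)}] $H^1(Y,\cL)=0$;
\item[{\rm(C)}] $h^0(\bar\Omega_X\otimes\omega_X)\le 1$, and $h^0(\bar\Omega_X\otimes\omega_X)=0$ unless $X$ is special.
\end{itemize}
\end{thm}

The proof is given in Section \ref{sec: proof}, after the possible normalizations have been listed in Section \ref{sec: list}. Almost all the work goes into (C), which has to be proved for every surface and not only for the general member of each family. From Theorem \ref{thm: coh} we deduce our main result.

\begin{thm}\label{thm: main}
Let $X$ be a non-normal semi-smooth stable surface with $K_X^2\le2$.
\begin{enumerate}
\item The deformations of $X$ are unobstructed, so $[X]$ is a smooth point of the moduli stack and lies on a single component $\overline M_X$.
\item The general surface in $\overline M_X$ is smooth, and its fundamental group is isomorphic to $\pi_1(X)$.
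\item The dimension of $\overline M_X$ is $7$ if $X$ is special, and $10\chi(\OO_X)-2K_X^2$ otherwise.
\end{enumerate}
\end{thm}

No other value of $K^2$ can be allowed.

\begin{thm}\label{thm: sharp}
For every $d\ge3$ there is an irreducible non-normal semi-smooth stable surface $X$ with $K_X^2=d$ and $p_g=q=0$ that is not smoothable. Near $[X]$ the moduli stack has dimension $2d-2$ and is everywhere non-reduced.
\end{thm}

In the first case beyond the bound we can say exactly what goes wrong.

\begin{thm}\label{thm: three}
A non-normal semi-smooth stable surface $X$ with $K_X^2=3$ and $p_g=q=0$ deforms to a surface with at most canonical singularities if and only if $H^0(Y,\cL(B))\ne0$. This condition can fail only if the normalization of $X$ is a conic bundle with five singular fibers over an elliptic curve.
\end{thm}

\begin{rem}
Theorem \ref{thm: main} (2) also settles a point left open in \cite[Rem.~1.3]{FFP}: when $|\pi_1(X)|\le2$, the fundamental group of a semi-smooth Godeaux surface does not grow under smoothing. In Theorem \ref{thm: three} we do not claim that the canonical singularities can be smoothed in turn, and we do not know whether the criterion holds for $K^2\ge4$.
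\end{rem}

\subsection{Stable surfaces with small $K^2$ and their moduli}
We indicate what was known before and what we borrow.

For $K^2=1$ the normalizations of Gorenstein stable surfaces were classified by Franciosi, Pardini and Rollenske \cite{FPR15}. They showed that the surfaces with $p_g>0$ are weighted complete intersections, hence smoothable \cite{FPR17}, and they listed those with $p_g=q=0$ \cite{FPR18}. In this list the semi-smooth ones are smoothable by \cite{FFP}, while some with a triple point are not \cite{Ro}. So ``semi-smooth'' cannot be weakened to ``Gorenstein'' in Theorem \ref{thm: main}. For $K^2=2$, Anthes \cite{An} described the Gorenstein stable surfaces with $\chi=4$ as octic double planes. To our knowledge Theorem \ref{thm: main} is new for $K^2=2$ and $\chi\le3$, and in particular for stable Campedelli surfaces ($K^2=2$, $p_g=q=0$).

Non-smoothable stable surfaces with normal crossings appear in work of Tziolas \cite{Tz}. For large even $K^2$, Rana and Rollenske \cite{RR} found generically non-reduced components made of semi-smooth surfaces on the Noether line. Theorem \ref{thm: sharp} shows that their phenomenon occurs with $p_g=0$ and starts at $K^2=3$.

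We rely on the computation of $T_X$ and $\cT^1_X$ in \cite{def}. The use of torsion differentials goes back to Friedman \cite{Fr} in the normal crossing case, and the idea of comparing the gluing involution with the Albanese map is taken from \cite{FFP}.

\section{Obstructions and smoothings}

\begin{assu}
Throughout, $X$ is a non-normal semi-smooth stable surface over $\C$.
\end{assu}

\subsection{Gluing data and invariants}
The normalization $f\colon\bar X\to X$ and the curves $Y$ and $\bar Y=f^{-1}(Y)$ are smooth. The double cover $g\colon\bar Y\to Y$ is branched on $B$, and we denote its involution by $\iota$. Conversely, a smooth curve with an involution on a smooth projective surface can be glued to give a semi-smooth surface \cite[Prop.~3.11]{def}. We set
$$b=\deg B,\qquad N=N_{\bar Y|\bar X},\qquad L=f^*K_X=K_{\bar X}+\bar Y.$$
By \cite[Thm.~5.5]{def} the sheaf $\cT^1_X=\ext^1(\Omega_X,\OO_X)$ fits in an exact sequence
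\begin{equation}\label{eq: T1}
0\to\OO_B\to\cT^1_X\to\cL\to0,\qquad \cL\cong\Nm_g(N)(B).
\end{equation}
So $\deg\cL=\bar Y^2+b$ and $\chi(\cT^1_X)=\bar Y^2+2b+\chi(\OO_Y)$.

The sequence $0\to\OO_X\to f_*\OO_{\bar X}\to(g_*\OO_{\bar Y})^-\to0$ gives $p_g(\bar X)\le p_g(X)$ and
\begin{equation}\label{eq: chi}
\chi(\OO_X)=\chi(\OO_{\bar X})+\tfrac14(L\bar Y+b).
\end{equation}
Suppose that $\bar Y$ is connected, or that $Y$ is connected and $X$ has two components. Then the same sequence and Hodge symmetry show that $q(X)$ is the number of independent $1$-forms on $\bar X$ whose pull-back to $\bar Y$ is $\iota$-invariant.

Since $X$ is Gorenstein, near $[X]$ the moduli stack is the quotient of the Kuranishi space $\Def(X)$ by the finite group $\Aut(X)$. Write $T^i=\Ext^i(\Omega_X,\OO_X)$; then $\Def(X)$ is cut out in $T^1$ by $\dim T^2$ equations. By \cite[Thm.~5.1]{def} we have $\chi(T_X)=\chi(T_{\bar X}(-\bar Y))+\chi(T_Y(-B))$, and Riemann--Roch gives
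\begin{equation}\label{eq: vdim}
\dim T^1-\dim T^2=\chi(\cT^1_X)-\chi(T_X)=10\chi(\OO_X)-2K_X^2.
\end{equation}
The locally trivial deformations form a closed subspace $\Def\lt(X)$ with tangent space $H^1(T_X)$, smooth if $H^2(T_X)=0$, and local triviality can be tested on finite order truncations \cite{FK}.

\subsection{The obstruction space}
Set $W=H^0(\Omega_{\bar X}\otimes L)$. As $L|_{\bar Y}=K_{\bar Y}$, pulling back gives a map $r\colon W\to H^0(2K_{\bar Y})$. Let $W^-$ be the space of $\theta\in W$ such that $r(\theta)$ is $\iota$-anti-invariant. Since $\bar\Omega_X\subset f_*\Omega_{\bar X}$, we may regard $W_X:=H^0(\bar\Omega_X\otimes\omega_X)$ as a subspace of $W$.

\begin{lem}\label{lem: obs}
\begin{enumerate}
\item There is an exact sequence
$$T^1\to H^0(\cL)\to W_X^\vee\to T^2\to H^1(\cL).$$
\item Both $W_X$ and $H^2(T_X)^\vee$ are contained in $W^-$.
\item Let $\theta\in W_X$. Near a fixed point $\bar y$ of $\iota$, suppose that $\theta=\sum\alpha_i\otimes\gamma_i$, where the $\alpha_i$ are $1$-forms and the $\gamma_i$ are local sections of $L$ vanishing at $\bar y$. Then $\sum\alpha_i\wedge d\gamma_i$ vanishes at $\bar y$.
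\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\tau$ be the torsion subsheaf of $\Omega_X$. Locally $\Omega_X$ has a free resolution of length one, so $\tau$ has pure dimension one. Hence $\ext^i(\tau,\OO_X)$ is zero for $i\ne1$ and has pure dimension one for $i=1$. Since $\bar\Omega_X$ is torsion free and $X$ is Gorenstein, $\ext^1(\bar\Omega_X,\OO_X)$ has finite support and $\ext^2(\bar\Omega_X,\OO_X)=0$. So $\ext^1(\tau,\OO_X)$ is the quotient of $\cT^1_X$ by its largest subsheaf with finite support, namely $\cL$. Thus $\Ext^i(\tau,\OO_X)=H^{i-1}(\cL)$, while $\Ext^2(\bar\Omega_X,\OO_X)=W_X^\vee$ by Serre duality. Now apply $\Ext(-,\OO_X)$ to $0\to\tau\to\Omega_X\to\bar\Omega_X\to0$.

(2) A K\"ahler differential on $X$ pulls back to an invariant form on $\bar Y$, and a local generator of $\omega_X$ has anti-invariant residue. This gives $W_X\subset W^-$. The same argument applies to $H^2(T_X)^\vee=H^0(\Omega_X^{\vee\vee}\otimes\omega_X)$, because $\Omega_X^{\vee\vee}$ agrees with $\bar\Omega_X$ off a finite set.

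(3) Trivialize $L$ by a local generator of $\omega_X$. Then $\theta$ is the pull-back of a $1$-form under a map $\bar X\to X\subset\C^3$ that has rank one at $\bar y$. So $d\theta$ vanishes at $\bar y$.
\end{proof}

\subsection{One-parameter deformations}
In this subsection $Y$ is connected.

\begin{lem}\label{lem: smooth}
Assume that $\Def(X)$ is smooth, that $T^1\to H^0(\cL)$ is onto, and that $\cL$ is globally generated of positive degree. Then $X$ has a smoothing $X_t$ with $\pi_1(X_t)\cong\pi_1(X)$.
\end{lem}
\begin{proof}
Take a section of $\cL$ with simple zeros, none of them in $B$, and a disc in $\Def(X)$ whose tangent vector maps to it. By the Morse lemma with parameters, the induced family is $xy=tz$ near a zero of the section and $xy=t$ near the other points of $Y\setminus B$. Near a pinch point it is $u^2-v^2w=t\cdot(\text{unit})$. The total space has isolated singularities, so $X_t$ is smooth for small $t\neq0$.

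There is a specialization map $X_t\to X$ such that each point of $X$ has a basis of neighborhoods whose preimages have the homotopy type of its Milnor fiber \cite[II.6.13]{GM}. The Milnor fibers are connected, so the covering spaces of $X$ correspond to those of $X_t$ that are trivial on every Milnor fiber. It is therefore enough to see that each loop in a Milnor fiber is contractible in $X_t$. The Milnor fiber is contractible at smooth points and at the zeros of the section, and it is homotopic to $S^2$ at pinch points. At the remaining points of $Y$ it is homotopic to a circle. Moving along $Y$, this circle can be brought into the Milnor fiber of a zero of the section.
\end{proof}

The necessary condition in the next lemma is a form of the classical triple point formula.

\begin{lem}\label{lem: dich}
Assume that $X$ has a deformation over a disc that is not locally trivial. Then $H^0(\cL(B))\ne0$, and the general fiber has at most canonical singularities. Such a deformation exists if $\dim\Def\lt(X)<10\chi(\OO_X)-2K_X^2$, and in particular if $\dim W^-<\chi(\cT^1_X)$.
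\end{lem}
\begin{proof}
If the deformation is locally trivial on $X\setminus B$ modulo $t^k$, its truncation modulo $t^{k+1}$ defines a section $s_k$ of $\cT^1_X=\cL$ over $Y\setminus B$. This section is zero exactly when the truncation is again locally trivial there. Near a pinch point, modulo any given power of $t$, the family can be written $u^2=v^2w+2a(t)v+c(w,t)$. For $w\ne0$ this reads
\begin{equation}\label{eq: pinch}
u^2-w\,(v+a/w)^2=c-a^2/w.
\end{equation}
So $s_k$ is the coefficient of $t^k$ in $c-a^2/w$, and therefore $s_k\in H^0(\cL(B))$. If all the $s_k$ were zero, $a$ and $c$ would vanish to every order and the deformation would be locally trivial. Hence some $s_k$ is not zero.

Near a general point of $Y$ the family is then $xy=t^k$, so the general fiber has isolated singularities. By semicontinuity, each of them has quadratic part of rank $\ge2$ or has the form $u^2=\phi(v,w)$, where the cubic part of $\phi$ is not a cube. Hence it is of type $A_n$ or $D_n$.

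The last claim follows from \eqref{eq: vdim} and Lemma \ref{lem: obs} (2).
\end{proof}

\section{Semi-smooth stable surfaces with $K^2\le2$}\label{sec: list}

Let $S$ be a component of $\bar X$ and let $C=\bar Y\cap S$. On $S$ we write $K=K_S$, $L=K+C$ and $M=K+L$. A fiber of a ruling is denoted by $F$. We call $S$ a {\em scroll} if $LF=1$ and a {\em conic bundle} if $LF=2$. Since $L$ is ample, each singular fiber of a conic bundle consists of two $(-1)$-curves.

\subsection{The normalization}
The following list comes from standard adjunction theory. For $L^2=1$ it is contained in \cite{FPR15}; see also \cite{BLP}.

\begin{prop}\label{prop: list}
If $L^2\le2$, then $C$ is irreducible and $(S,C)$ appears in the following table.
{\rm\small
\begin{center}
\begin{tabular}{llccc}
\hline
type & $S$ & $L^2$ & $g(C)$ & $C^2$\\
\hline
$(R_1)$ & $\pp^2$ & $1$ & $3$ & $16$\\
$(R_2)$ & $\pp^1\times\pp^1$ & $2$ & $4$ & $18$\\
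$(R_3)$ & del Pezzo of degree $d\le 2$, with $L=-K$ & $d$ & $d+1$ & $4d$\\
$(R_4)$ & conic bundle over $\pp^1$, ten singular fibers & $2$ & $2$ & $0$\\
$(R_5)$ & del Pezzo of degree $1$ blown up at two points & $2$ & $2$ & $1$\\
$(K)$ & K3 or Enriques & $2$ & $2$ & $2$\\
$(Ab)$ & abelian & $2$ & $2$ & $2$\\
$(Bi)$ & bielliptic & $2$ & $2$ & $2$\\
$(E_1)$ & scroll over an elliptic curve $E$ & $1$ & $2$ & $3$\\
$(E_2)$ & scroll over $E$ & $2$ & $3$ & $6$\\
$(E_3)$ & conic bundle over $E$, two singular fibers & $2$ & $2$ & $0$\\
$(E_4)$ & symmetric square $S^2E$ blown up at one point & $2$ & $2$ & $1$\\
\hline
\end{tabular}
\end{center}}
\noindent For the types $(E_1),\dots,(E_4)$ one has $CF=3,3,4,5$ respectively.
\end{prop}
\begin{proof}
Set $d=L^2$ and $LC=2\delta$, so that $LM=2(d-\delta)$. By adjunction the components of $C$ have genera $g_i\ge2$, and $\delta=\sum(g_i-1)$. By Mori's cone theorem, if $H$ is ample and $K+H$ is not nef, then the surface is $\pp^2$ or a $\pp^1$-bundle with $HF=1$.

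If $S=\pp^2$ we get $(R_1)$. If $S$ is a scroll over a curve of genus $q$, then $LM=2q-2$ and $CF=3$. The Hurwitz formula gives $\delta\ge3(q-1)$, so
\begin{equation}\label{eq: scroll}
L^2\ge4(q-1).
\end{equation}
For $q=0$ we get $(R_2)$. For $q=1$ each component of $C$ has degree $\ge2$ over the base, so $C$ is irreducible and we get $(E_1)$ or $(E_2)$.

Now let $M$ be nef, so $\delta\le d$. If $\delta=d$, then $M\equiv0$ and we get $(R_3)$. Otherwise $d=2$, $\delta=1$, $LK=0$ and $0\le M^2=C^2=K^2+2$. By the index theorem either $K\equiv0$, which gives $(K)$, $(Ab)$ and $(Bi)$, or $K^2\in\{-2,-1\}$.

If $K^2=-2$, by the base point free theorem $M$ is pulled back from a curve. The fibers satisfy $KF=-LF<0$, so $S$ is a conic bundle and $M\equiv F$. This gives $(R_4)$ and $(E_3)$.

If $K^2=-1$, the curves orthogonal to $M$ are disjoint $(-1)$-curves. Let $\epsilon\colon S\to S_0$ contract them. Then $M=\epsilon^*H$ with $H$ ample, $H^2=1$ and $H(K_{S_0}+H)=0$. If $K_{S_0}+H$ is nef it is numerically trivial, and we get $(R_5)$. Otherwise $S_0$ is the projectivization of an ample bundle of rank $2$ and degree $1$ on an elliptic curve $E$. So $S_0=S^2E$, and we get $(E_4)$.
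\end{proof}

Hence for $K_X^2\le2$ there are two possibilities. Either $(\bar X,\bar Y)$ is one of these pairs, or $X$ is the union of two pairs with $L^2=1$ glued along an isomorphism of their curves. In both cases $Y$ is connected.

\subsection{Twisted $1$-forms}
Set $W(S)=H^0(\Omega_S\otimes L)$. When $q(S)=1$, we denote by $\pi\colon S\to E$ the Albanese map and by $\alpha$ a non-zero $1$-form on $S$.

\begin{lem}\label{lem: W}
For the types $(R_i)$ and $(K)$ one has $W(S)=0$. For the types $(E_i)$ one has $W(S)=\alpha\otimes H^0(L)$.
\end{lem}
\begin{proof}
The cases $(R_1)$ and $(R_2)$ are immediate, and for $(R_3)$ we have $W(S)=H^0(T_S)=0$. A fibration $\pi\colon S\to D$ with finite critical scheme $Z$ gives an exact sequence
\begin{equation}\label{eq: fib}
0\to\OO_S(L+\pi^*K_D)\to\Omega_S\otimes L\to\mathcal I_Z(M-\pi^*K_D)\to0.
\end{equation}
The last term has no sections for $(E_1)$ and $(E_2)$, since $MF<0$. It has none for $(E_3)$ and $(R_4)$, since $M-\pi^*K_D\equiv F$, resp.\ $3F$, while $Z$ meets two, resp.\ ten, fibers. For $(R_4)$ the first term has no sections either, since $L(L-2F)<0$.

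$(E_4)$. Denote by $H$ also the unique curve in $|H|$ on $S_0=S^2E$. The image $C_0\sim H-2K_{S_0}$ of $C$ is singular at the blown-up point $x$. Since $Z$ lies over $x$, it suffices to show that $x\notin H$. The difference map $S^2E\to E/\pm1$ has three double fibers $2T_i$, where the $T_i\equiv-K_{S_0}$ are elliptic curves. By adjunction $2K_{S_0}$ is trivial on $T_i$. So $C_0$ and $H$ cut on $T_i$ linearly equivalent divisors of degree one, that is, the same point. As $C_0H=3$, the curve $C_0$ is smooth along $H$.

$(R_5)$. We have $\Omega_S\otimes L=T_S\otimes\epsilon^*H$ with $H=-K_{S_0}$. So $W(S)$ consists of the sections of $T_{S_0}(H)=\Omega_{S_0}(2H)$ that vanish at the two blown-up points. The Euler and conormal sequences of the sextic $S_0\subset\pp(1,1,2,3)$ show that $H^0(\Omega_{S_0}(2H))$ is spanned by $x_0dx_1-x_1dx_0$, where $x_0,x_1$ is a basis of $H^0(H)$. This section vanishes only at the base point of $|H|$ and at singular points of curves of $|H|$. No point of the second kind is blown up, because $L$ would have degree $\le0$ on the strict transform of the curve. So $W(S)=0$.

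$(K)$. Passing to the K3 cover, we may assume that $S$ is a K3 surface and $L=\OO_S(C)$ is ample, with $C$ smooth of genus $2$ or $3$. By \cite{SD}, $|L|$ embeds $S$ as a quartic or gives a finite double cover $\varphi\colon S\to P$ of a plane or a quadric. For a quartic, the Euler and conormal sequences give $H^0(\Omega_S(1))=0$. In the other case $P$ is not a cone, for then $L$ would be twice a class of square $1$. If $D\in|-2K_P|$ is the branch curve, then $\varphi_*\Omega_S=\Omega_P\oplus\Omega_P(\log D)(K_P)$. Neither summand has sections after twisting by $\OO_P(1)$; for the second one, use the residue sequence.
\end{proof}

\section{Proof of Theorems \ref{thm: coh} and \ref{thm: main}}\label{sec: proof}

\subsection{The sheaf $\cT^1_X$}

\begin{lem}\label{lem: T1}
If $K_X^2\le2$, then {\rm(A)} and {\rm(B)} hold and $\chi(\cT^1_X)\ge4$.
\end{lem}
\begin{proof}
We use \eqref{eq: T1} and the table. If $\bar Y$ is a curve of genus $2$, then $\bar Y^2\ge0$ and $(g(Y),b)$ is $(1,2)$ or $(0,6)$. In all other cases $\bar Y^2\ge6$ and $g(Y)\le3$. So $\deg\cL$ is positive and at least $2g(Y)$, and $\chi(\cT^1_X)\ge4$.
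\end{proof}

\subsection{The sheaf $\bar\Omega_X$}

\begin{nota}\label{nota}
When $p_g(S)=0$ and $q(S)=1$, we let $p\colon C\to E$ be the restriction of $\pi$ and set $n=\deg p$. In all the cases we consider $C$ is irreducible and $n>0$. We write $\alpha$ also for the pull-back of $\alpha$ to $C$. Forms will often be identified with their non-zero multiples.

Suppose that $C$ has genus $2$, with hyperelliptic involution $\sigma$; then $H^0(2K_C)=S^2H^0(K_C)$. If $\iota=\sigma$, there are no anti-invariant quadratic differentials. Any other involution $\iota$ of $C$ has an invariant form $\omega_+$ and an anti-invariant form $\omega_-$, and $\omega_+\omega_-$ spans the anti-invariant quadratic differentials. The fixed points $\bar y_1,\bar y_2$ of $\iota$ are the zeros of $\omega_+$. They are not Weierstrass points, and they are exchanged by $\iota'=\iota\sigma$. If $\alpha=\omega_+$ then $p\iota=p$, and if $\alpha=\omega_-$ then $p\iota'=p$. In both cases $n$ is even.
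\end{nota}

\begin{lem}\label{lem: trace}
\begin{enumerate}
\item The residue identifies $H^0(L)$ with the kernel of $\tr_p\colon H^0(K_C)\to H^0(K_E)$, which is the orthogonal complement of $\alpha$ for the Hodge inner product.
\item If $\iota$ is an involution of $C$ and $\alpha$ is not an eigenvector of $\iota$, then $m:=\tr_p(\iota^*\alpha/\alpha)$ is an integer and $|m|<n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use the sequence $0\to K\to L\to K_C\to0$, whose coboundary is dual to $p^*\colon H^1(\OO_E)\to H^1(\OO_C)$.

(2) The number $m$ is the multiplier of the endomorphism $p_*\iota^*p^*$ of $E$. It is real, since $m/n=\langle\iota^*\alpha,\alpha\rangle/\langle\alpha,\alpha\rangle$ and $\iota^*$ is a unitary involution. So it is an integer, and the bound is the Cauchy--Schwarz inequality.
\end{proof}

When $C$ has genus $2$ we denote by $\alpha'$ a generator of $\ker\tr_p$. For the types $(E_1)$, $(E_3)$ and $(E_4)$, the map $r$ is thus an isomorphism from $W(S)$ onto $\langle\alpha\alpha'\rangle$.

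\begin{lem}\label{lem: easy}
Claim {\rm(C)} holds if $X$ is reducible, and if $\bar X$ is of type $(Ab)$, $(E_1)$, $(E_3)$ or $(E_4)$.
\end{lem}
\begin{proof}
Assume that $W_X\ne0$.

Let $X$ be reducible. By Lemmas \ref{lem: obs} (2) and \ref{lem: W}, both components are of type $(E_1)$, we have $\alpha_1\alpha_1'=\alpha_2\alpha_2'$ on $Y$, and $\dim W_X=1$. By \eqref{eq: chi}, $\chi(\OO_X)=1$. If $\alpha_2=\alpha_1$, then $q(X)=1$. If $\alpha_2=\alpha_1'$, then $q(X)=0$. In this case the maps $p_i^*$ are injective on $\Pic^0$, because the $p_i$ are ramified of degree $3$. So the kernel of $\Nm_{p_1}$ is connected and equal to the image of $p_2^*$, and it contains $p_1^*\xi$ for every $3$-torsion bundle $\xi$. Gluing these bundles gives $\Z_3^2\subset\Pic(X)$, so $X$ is special.

For $(Ab)$ we have $W=H^0(\Omega_S)\otimes\gamma$, where $\gamma$ is the equation of $C$, and $H^0(\Omega_S)\cong H^0(K_C)$. If $\beta\otimes\gamma\in W_X$, then $\beta|_C$ vanishes at the fixed points of $\iota$ by Lemma \ref{lem: obs} (3). So $\iota\ne\sigma$ and $\beta=\omega_+$. Hence $\dim W_X=1$ and $\chi(\OO_X)=q(X)=1$.

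In the remaining cases $\dim W=1$ and $\alpha\alpha'=\omega_+\omega_-$. So $n$ is even and the type is $(E_3)$. If $\alpha=\omega_+$, then $\chi(\OO_X)=q(X)=1$. We must exclude $\alpha=\omega_-$, $\alpha'=\omega_+$.

In this case $\bar y_1,\bar y_2$ are smooth points of one fiber $F$, and they lie on the curve $\Gamma\in|L|$. By Lemma \ref{lem: obs} (3), $\Gamma$ is transversal to $F$ at neither point. As $\Gamma F=2$, the two curves have a common component $F_1$. Since $L\Gamma=2$ and $\Gamma\neq F$, we get $\Gamma=F_1+\Gamma'$, where $F_1$ is a $(-1)$-curve and $\Gamma'$ is irreducible with $L\Gamma'=1$ and $p_a(\Gamma')=1$. The map $p$ factors through the isogeny $C/\iota'\to E$ of degree $2$, so there is $\varepsilon\ne0$ in $\Pic^0(E)$ with $p^*\varepsilon=0$. Then $h^0(L+\pi^*\varepsilon)=h^0(K_C)=2$, so some member of $|L+\pi^*\varepsilon|$ contains $\Gamma'$. The residual curve is numerically equivalent to $F_1$, hence equal to it. This forces $\varepsilon=0$, a contradiction.
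\end{proof}

We turn to curves of genus $3$.

\begin{lem}\label{lem: hyp}
Let $\iota$ be an involution of a curve $C$ of genus $3$, and let $\alpha,\beta$ be non-zero $1$-forms. Assume that $\alpha\beta$ is anti-invariant and that $\alpha$ is not an eigenvector. Then $C$ has an equation $w^2=\Phi(s)$, with $\Phi$ even of degree $8$, such that $\iota^*s=-s$ and, up to scalars,
$$\alpha=(1+s)\,ds/w,\qquad\beta=s(1-s)\,ds/w.$$
Moreover $\alpha$ determines $\beta$ up to a scalar.
\end{lem}
\begin{proof}
The function $s=\beta/\iota^*\alpha=\alpha\beta/(\alpha\,\iota^*\alpha)$ is anti-invariant, hence not constant. Its polar divisor is invariant, so it is contained in the divisor $D$ of common zeros of $\alpha$ and $\iota^*\alpha$. Since $\deg D\le2$, the function $s$ has degree $2$ and spans the anti-invariant part of $H^0(D)$. The polynomial $\Phi$ is even of degree $8$ because $s\mapsto-s$ lifts to an involution. As $\alpha$ vanishes on $D$ and is not an eigenvector, we obtain the formulae by rescaling $s$.
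\end{proof}

\begin{lem}\label{lem: E2}
Claim {\rm(C)} holds if $\bar X$ is of type $(E_2)$.
\end{lem}
\begin{proof}
Let $0\ne\alpha\otimes\gamma\in W_X$ and let $\beta$ be the residue of $\gamma$. Then $\alpha\beta$ is anti-invariant and $\tr_p\beta=0$.

Suppose that $\alpha$ is invariant. Then $p\iota-p$ is constant, and it is not zero because $n=3$. So $\iota$ acts freely and $\chi(\OO_X)=q(X)=1$. The form $\beta$ spans the anti-invariant forms, hence $\dim W_X=1$.

Suppose that $\alpha$ is anti-invariant. Then $p\iota+p$ is constant, so $\iota$ preserves four fibers of $p$, and it has a fixed point in each of them. The invariant form $\beta$ vanishes at these points. As $LF=1$, Lemma \ref{lem: obs} (3) shows that $\gamma$ vanishes on four fibers of $\pi$. This contradicts $L^2=2$.

We are left with the situation of Lemma \ref{lem: hyp}. Put $u=s+1$. For a suitable origin of $E$, the map $p$ descends to a map $x(u)$ of degree $3$ from the $u$-line to $E/\pm1$. The ramification divisor of $p$ is the divisor of $\alpha$, that is, the preimage of $u=0$ and $u=\infty$. Comparing ramification indices, we see that $x(u)$ is ramified at $0$, that it has index $2$ at $\infty$, and that $x(\infty)$ is not a branch point of $E\to E/\pm1$. So we may assume that $E$ is given by $y^2=\prod_{j=1}^4(x-x_j)$ and
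$$x=\frac{u^2(u-a)}{u-c},\qquad dx=\frac{uR\,du}{(u-c)^2},\qquad R=2u^2-(a+3c)u+2ac,$$
with $c\neq0$. Since $dx/y$ pulls back to a multiple of $u\,du/w$, we get
$$\prod_{j=1}^4\bigl(u^3-au^2-x_j(u-c)\bigr)=\text{const}\cdot R^2\,\Phi(u-1).$$
Comparing the sums of the roots gives $4a=(a+3c)+8$.

From the equation $u^3-au^2-xu+xc=0$ we read $\tr_pu=a$ and $\tr_p(1/u)=1/c$. As $\beta/\alpha=3-u-2/u$ has trace zero, $a=9-2/c$. The two relations give $3c^2-19c+6=0$, so $c=6$ or $c=1/3$. On the other hand $\iota^*\alpha/\alpha=\pm(2/u-1)$, so $|m|=|2/c-3|$ equals $8/3$ or $3$. Both values contradict Lemma \ref{lem: trace} (2).
\end{proof}

\subsection{Bielliptic normalization}
Write $S=(A\times A')/G$, where $G$ acts on $A$ by translations, $E=A/G$ and $A'/G=\pp^1$. Then $K=\pi^*\kappa$ for a bundle $\kappa$ of finite order $\mu\geq 2$. By \cite[Thm.~1.4]{Se}, the classes $A/\mu$ and $\mu A'/|G|$ form a basis of ${\rm Num}(S)$, and $AA'=|G|$. Since $C^2=2$, the class of $C$ is their sum, so $CA=\mu$ and $n=|G|/\mu$. As $n\ge2$, the Bagnera--de Franchis list leaves
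$$(G,\mu,n)=(\Z_2^2,2,2),\quad(\Z_4\times\Z_2,4,2),\quad(\Z_3^2,3,3).$$
Let $x,y$ be flat coordinates on $A,A'$. Then $\alpha=dx$, and $dy$ defines a section $\beta$ of $\Omega_S(-K)$. The space $W$ has basis $\alpha\gamma_1$, $\beta\gamma_2$, where $\gamma_i$ spans $H^0(C+iK)$, and $r(\alpha\gamma_1)=\alpha\alpha'$. Since $C$ is ample, $\eta=K|_C$ has order $\mu$ and $\beta|_C$ spans $H^0(K_C-\eta)$.

If $\mu>2$, then $\gamma_2|_C$ spans $H^0(K_C+\eta)=\sigma^*H^0(K_C-\eta)$. So the divisor of $r(\beta\gamma_2)$ is $D+\sigma D$, where $D$ is the divisor of either $\beta|_C$ or $\gamma_2|_C$.

\begin{lem}\label{lem: models}
If $\mu>2$, then $C$ has an equation $w^2=\Phi(s)$ such that $\{\alpha,\alpha'\}=\{ds/w,\ s\,ds/w\}$ and $r(\beta\gamma_2)=(s^2-1)(ds/w)^2$, where
\begin{align*}
\Phi&=(s^2-2)\bigl((s^2-1)^2-\lambda\bigr)&&\text{if }\mu=4,\\
\Phi&=(4\nu s^3-3\nu s+1)(\nu s^3-3s^2+4),\quad\nu^2\ne0,1,&&\text{if }\mu=3.
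\end{align*}
\end{lem}
\begin{proof}
{\em The case $\mu=4$.} The group $A$ acts on $S$, and translating $C$ gives a homomorphism $A\to\Pic^0(S)=\Pic^0(E)$. Its composition with the isogeny $\Pic^0(E)\to\Pic^0(A)$ of degree $8$ has degree $(CA)^2=16$. So its kernel has order $2$. As $h^0(C)=1$, we get an involution of $C$ that preserves both $\alpha$ and the map $t\colon C\to A'/G$ of degree $4$. It must be the covering involution of $p$, hence $t=\bar t\circ p$ with $\deg\bar t=2$.

Put the multiple fibers of $S\to\pp^1$, of multiplicities $4,4,2$, over $0,\infty,1$. Then $t$ is totally ramified over $0$ and $\infty$, so the two branch points $e_1,e_2$ of $p$ are ramification points of $\bar t$. A third ramification point of $\bar t$ lies over $1$. Let $e$ be the fourth. As $\beta^4$ is a multiple of $dt^4/(t^3(t-1)^2)$, the divisor of $\beta|_C$ is $p^*e$.

Write $C$ as $w^2=\prod_{i=1}^3(s^2-z_i)$, with $\alpha=ds/w$ and $\alpha'=s\,ds/w$. Then $E$ is the double cover of the line with coordinate $z=s^2$ branched at $0,z_1,z_2,z_3$. Take the origin over $z=0$. The points $e_1$ and $e_2=-e_1$ lie over $z=\infty$, and $2e_1=2e_2=2e$. So $2e_1$ has order $2$. Translation by $2e_1$ induces an involution of the $z$-line that permutes the four branch points freely and fixes $\infty$ and $z(e)$. After renumbering it is $z\mapsto z_1-z$, so $z_2+z_3=z_1$ and $z(e)=z_1/2$. We conclude by rescaling $s$ so that $z_1=2$.
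\smallskip

{\em The case $\mu=3$.} The preimage $\tilde C\subset A\times A'$ of $C$ is numerically equivalent to $3A+3A'$. So it is cut out by a bilinear form on a product of plane cubics $A\times A'\subset\pp^2\times\pp^2$. The group $G$ acts on both planes, and it acts irreducibly on the first one, as $A[3]$. Hence the form is non-degenerate. In suitable coordinates (compare \cite[\S3.2]{MLP}) we have $\tilde C=\{\sum x_iy_i=0\}$, and $G$ is generated by the cyclic permutation $g_2$ of the indices and by $g_1\colon(x_i,y_i)\mapsto(\rho^ix_i,\rho^{-i}y_i)$. Here $\rho$ is a primitive cube root of $1$, and $g_1$ acts on $A'$ by a translation.

These matrices have determinant $1$, so they fix the equation of a cubic that they preserve exactly when they fix its $1$-form. Thus, possibly after replacing $\rho$ by $\rho^2$,
$$A=\Bigl\{\sum x_i^3=3\lambda x_0x_1x_2\Bigr\},\quad\lambda^3\ne1,\qquad A'=\Bigl\{\sum\rho^iy_i^3=0\Bigr\}.$$
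On $\tilde C$ we can write
$$\frac{y_i^3}{y_0y_1y_2}=t+\rho^it',\qquad t^3+t'^3=1,\qquad x_iy_i=\rho^iU+\rho^{2i}V.$$
The function $t$ is a coordinate on $A'/G$. The forms $U$ and $V$ transform by the two non-trivial characters of $G/\langle g_1\rangle$, so they are $\gamma_1$ and $\gamma_2$ in some order. The equation of $A$ becomes
$$(U^3+V^3)(t^2-\lambda)+3t'UV(t'U-tV)=0.$$
In terms of the $G$-invariant function $s=t'U/V-t$ it reads
$$(t^2-\lambda)(s^3+1)+3(1-\lambda t)\,s\,(s+t)=0.$$
Since $(U:V)$ separates the points of a general fiber of $\tilde C\to A'$, this is a birational model of $C$. It is quadratic in $t$, with discriminant
$$(4s^3-3\lambda s+1)(\lambda s^3-3s^2+4\lambda).$$
In particular $\lambda\ne0$, because $C$ has genus $2$.

Over $t=\pm\sqrt\lambda$ we find the points $s=0,\ -t,\ \infty$, where $(U:V)$ equals $(t:t')$, $(0:1)$, $(1:0)$ respectively. At the points with $s=0$ we have $(x_i)=(\rho^iy_i^2)$, which is the tangent line to $A'$ at $y$. So $p$ is ramified there and $\alpha=s\,ds/w$. The form $V$ cuts the canonical divisor $s=\infty$, so $V=\gamma_1$ and $\alpha'=ds/w$. Hence $\gamma_2=U$, and $r(\beta\gamma_2)=(s^2-\lambda)(ds/w)^2$. Finally replace $s$ by $\sqrt\lambda\,s$ and set $\nu=(\sqrt\lambda)^{3}$.
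\end{proof}

\begin{lem}\label{lem: key}
If $\mu>2$ and $W^-\ne0$, then $W^-=\langle\alpha\gamma_1\rangle$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: models}, $r$ is injective with image $\langle s,s^2-1\rangle(ds/w)^2$. If the claim fails, then $\iota\ne\sigma$ and $\omega_+\omega_-=(s^2-2as-1)(ds/w)^2$ for some $a$ with $a^2\ne-1$. So $\iota^*s=(as+1)/(s-a)$. The sextic form $\Phi$ is even in the eigencoordinates of $\iota$, that is,
\begin{equation}\label{eq: even}
(s-a)^6\,\Phi\Bigl(\frac{as+1}{s-a}\Bigr)=(a^2+1)^3\,\Phi(s).
\end{equation}
In the basis $\alpha,\alpha'$ the diagonal entries of $\iota^*$ are $\pm a/\sqrt{a^2+1}$. By Lemma \ref{lem: trace} we get $a^2=m^2/(n^2-m^2)$ for an integer $m$ with $|m|<n$. In particular $a$ is real.

Let $\mu=4$, so $a^2=0$ or $1/3$. If $a=0$, then \eqref{eq: even} says that $\Phi=s^6-4s^4+(5-\lambda)s^2+2\lambda-2$ is palindromic, which is impossible. If $a^2=1/3$, the leading term of \eqref{eq: even} gives $\lambda=28/15$, while the constant term gives $\lambda=44/43$.

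Let $\mu=3$, so
$$\Phi=4\nu^2s^6-12\nu s^5-3\nu^2s^4+26\nu s^3-3s^2-12\nu s+4.$$
The leading and constant terms of \eqref{eq: even} give
$$P\nu^2-Q\nu-R=0,\qquad R\nu^2-Q\nu-P=0,$$
where $P=15a^4+12a^2+4$, $Q=-12a^5+26a^3-12a$ and $R=4-3a^2$. If $a=0$ we get $\nu^2=1$, which is excluded. Otherwise $P\ne R$, and subtracting the equations gives $\nu^2=-1$. Then $Q\nu=-(P+R)$, which is absurd because $Q$ is real and $P+R>0$.
\end{proof}

\begin{lem}\label{lem: Bi}
Claim {\rm(C)} holds if $\bar X$ is of type $(Bi)$.
\end{lem}
\begin{proof}
First we note that $\beta\gamma_2\notin W_X$. For $\mu>2$ this follows from Lemma \ref{lem: key}. For $\mu=2$ the section $\gamma_2$ is the equation of $C$, and $\beta|_C$ vanishes exactly at two Weierstrass points. So $\beta\wedge d\gamma_2$ is non-zero at some fixed point of $\iota$, and Lemma \ref{lem: obs} (3) applies.

Hence, if $W_X\ne0$, it is spanned by an element $\theta=\alpha\gamma_1+c\,\beta\gamma_2$, with $c=0$ if $\mu>2$. Then $r(\theta)=\alpha\alpha'$ is anti-invariant, so $\alpha=\omega_\pm$ and $n=2$. If $\alpha=\omega_+$, then $\chi(\OO_X)=q(X)=1$ and we are done.

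Suppose that $\alpha=\omega_-$. Then $\bar y_1+\bar y_2$ is cut on $C$ by a fiber $F$ of $\pi$, and $\gamma_1$ vanishes at both points. These are simple zeros of $\gamma_1|_F$, because $LF=2$ and $L-F$ is not effective. By Lemma \ref{lem: obs} (3), at both points we have
$$c\,\partial_x\gamma_2=\partial_y\gamma_1\ne0.$$
So $c\ne0$ and $\mu=2$. Trivialize $K$ near $F$ by $dx\wedge dy$. Then $\gamma_1|_F$ and $\gamma_2|_F$ are proportional, as they have the same zeros. It follows that the slope $dy/dx=-\partial_x\gamma_2/\partial_y\gamma_2$ of $C$ takes the same non-zero value at $\bar y_1$ and $\bar y_2$. But the sum of the two slopes is a value of $\tr_p\beta\in H^0(K_E-\kappa)=0$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm: coh}]
Claims (A) and (B) are in Lemma \ref{lem: T1}. By Proposition \ref{prop: list}, claim (C) follows from Lemmas \ref{lem: W}, \ref{lem: easy}, \ref{lem: E2} and \ref{lem: Bi}.
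\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $X$ is not special, Theorem \ref{thm: coh} and Lemma \ref{lem: obs} (1) show that $T^2=0$ and that $T^1\to H^0(\cL)$ is onto. We conclude by \eqref{eq: vdim} and Lemma \ref{lem: smooth}.

Let $X$ be special. Then $\dim T^2\le1$, so $\dim T^1\le7$. In every case we have found $\dim W\le2<\chi(\cT^1_X)$. By Lemma \ref{lem: dich}, $X$ deforms to a surface $X'$ with at most canonical singularities. The irregularity is constant in stable families \cite{KK}, and \'etale covers deform. So $X'$ either has $K^2=2$ and $p_g=q=1$, or is a Campedelli surface with a connected \'etale $\Z_3^2$-cover. In both cases the moduli space of such surfaces is irreducible of dimension $7$, by \cite{Ca} and by \cite[Prop.~2.1, Thm.~4.2]{MLP} respectively.

By openness of versality $\dim\Def(X)\ge7$. Therefore $\Def(X)$ is smooth of dimension $7$, and $\dim T^2=1$. The map $W_X^\vee\to T^2$ is then an isomorphism, so $T^1\to H^0(\cL)$ is onto and Lemma \ref{lem: smooth} applies again.
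\end{proof}

\section{Proof of Theorems \ref{thm: sharp} and \ref{thm: three}}

\subsection{Conic bundles over an elliptic curve}\label{ssec: conic}
Let $p\colon C\to E$ be a cover of degree $4$ of an elliptic curve. The kernel $\cE$ of the trace $p_*K_C\to\OO_E$ has rank $3$ and degree $g(C)-1$. By Casnati and Ekedahl \cite{CE}, $C$ embeds in $\pp(\cE)$, with tautological class $H$ restricting to $K_C$. Its ideal is generated by a bundle of conics $\cF\subset S^2\cE$ of rank $2$, with $\det\cF=\det\cE$.

A line subbundle $\cM\subset\cF$ defines a surface $S\in|2H-\pi^*\cM|$ containing $C$. If $S$ is smooth, adjunction gives
\begin{equation}\label{eq: conic}
L=H|_S,\qquad M=\pi^*(\det\cE-\cM),\qquad N=2K_C-p^*(\det\cE-\cM).
\end{equation}
Every conic bundle $(S,C)$ over $E$ with $C$ irreducible arises in this way, since $\pi_*L=\cE$.

Now let $C$ have genus $2$ and set $d=L^2=2-\deg\cM$. Then $C^2=8-4d$ and $M\equiv(d-1)F$, and there are $-K^2=3d-4$ singular fibers. For $d\ge2$, \eqref{eq: fib} gives $W=\alpha\otimes H^0(L)$, which $r$ maps isomorphically onto $\langle\alpha\alpha'\rangle$. Gluing by an involution $\iota\ne\sigma$ we get
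$$\deg\cL(B)=\chi(\cT^1_X)=12-4d.$$
If $\alpha\ne\omega_-$, then $\Nm_g\circ p^*$ is an isogeny, so by \eqref{eq: T1} and \eqref{eq: conic} the bundle $\cL(B)$ varies with $\cM$.

Finally, computing $h^1(p_*K_C\otimes\xi)$ for $\xi\in\Pic^0(E)$ shows that the indecomposable summands of $\cE$ have degree $\ge0$, and that those of degree $0$ are the non-trivial elements of $\ker p^*$. So $\cE$ is stable of slope $1/3$ if $p^*$ is injective. Otherwise $\ker p^*$ has order $2$, and $\cE$ has slopes $0$ and $1/2$.

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Let $R=\Z[\sqrt{-7}]$ and $E=\C/R$. The unimodular Hermitian matrix
$$\begin{pmatrix}2&\sqrt{-7}\\-\sqrt{-7}&4\end{pmatrix}$$
defines a principal polarization on $E^2$. Since $\Pic(R)=0$, if the polarization were a product then the Hermitian form would represent $1$ on $R^2$. But it takes only even values. So $E^2$ is the Jacobian of a smooth curve $C$ of genus $2$. Dualizing the inclusions of the two factors gives a double cover $C\to E$, with involution $\iota$, and a cover $p\colon C\to E$ of degree $4$ with $p^*$ injective. In particular $p$ factors neither through $C/\iota$ nor through $C/\iota'$, so $\alpha\ne\omega_\pm$.

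The bundle $\cE$ is stable of degree $1$, hence ample. As $S^2\cE$ is semistable of slope $2/3$, the bundle $\cF$ is stable. Take $\cM$ general of degree $2-d$. Then $\cF\otimes\cM^{-1}$ is stable of slope $>1$, hence globally generated. A general section vanishes nowhere, so the surface $S$ that it defines is smooth along $C$. It is smooth elsewhere by Bertini's theorem. Gluing $S$ by $\iota$ gives a semi-smooth stable surface $X$ with $K_X^2=d$, $\chi(\OO_X)=1$ and $q(X)=0$.

The bundle $\cL(B)$ has negative degree if $d>3$, and it is non-trivial of degree $0$ if $d=3$. By Lemma \ref{lem: dich}, $\Def(X)$ and $\Def\lt(X)$ have the same support, so $X$ is not smoothable. Since $\alpha\ne\omega_\pm$, we have $W^-=0$ and $H^2(T_X)=0$. So $\Def\lt(X)$ is smooth, of dimension $(10-2d)-(12-4d)=2d-2$ by \eqref{eq: vdim}. On the other hand $\dim T^1=h^1(T_X)+h^0(\cT^1_X)=2d$, and the same holds at all nearby points. Hence $\Def(X)$ is nowhere reduced.
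\end{proof}

\subsection{The case $K^2=3$}

\begin{proof}[Proof of Theorem \ref{thm: three}]
{\em Step 1: the double curve.} Every component $S$ of $\bar X$ has $p_g=0$. Suppose that $q(S)\ge2$, so that $S$ is ruled. It is not a scroll, by \eqref{eq: scroll}. So $M$ is nef, which gives $LC\le2L^2\le6$ and $CF\ge4$. This contradicts the Hurwitz formula. Hence $q(S)\le1$, and \eqref{eq: chi} forces $q(S)=1$ for every $S$ and $L\bar Y+b=4$. Since $q(X)=0$, there are three cases, where we set $k=-K_{\bar X}^2\ge0$:
\begin{itemize}
\item[(a)] $X$ has two components meeting along a curve $Y$ of genus $2$, and $\chi(\cT^1_X)=4-k$;
\item[(b)] $X$ is irreducible, $\bar Y$ has genus $3$, $b=0$ and $\chi(\cT^1_X)=4-k$;
\item[(c)] $X$ is irreducible, $\bar Y$ has genus $2$, $b=2$, $\bar Y^2=1-k$ and $\chi(\cT^1_X)=5-k$.
\end{itemize}
In particular $Y$ is connected, and the condition of the theorem is necessary by Lemma \ref{lem: dich}.

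From now on we assume that $X$ does not deform to a surface with canonical singularities. By Lemma \ref{lem: dich} all deformations over a disc are locally trivial, and
\begin{equation}\label{eq: bad}
\dim\Def\lt(X)\ge4,\qquad\dim W^-\ge\chi(\cT^1_X).
\end{equation}
We must show that $\bar X$ is a conic bundle with $k=5$ and that $H^0(\cL(B))=0$. We will use the following consequence of \eqref{eq: fib}: in cases (b) and (c), if $\pi$ has reduced fibers, then
\begin{equation}\label{eq: W3}
\dim W\le h^0(L)+h^0(M)=3.
\end{equation}
The fibers are reduced whenever $S$ is ruled and $k\le1$.
\smallskip

{\em Step 2: cases (a) and (b) do not occur.} In case (a) one component is of type $(E_1)$, and $r$ is injective on it. So $\dim W^-\le\dim W(S)$ for the other component $S$. This has type $(Bi)$, $(E_4)$ or $(E_3)$, with $k=0,1,2$ and $\dim W(S)=2,1,1$ respectively. Each possibility contradicts \eqref{eq: bad}.

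In case (b) we have $LK=-1$ and $LM=2$, so $S$ is ruled and is not a scroll. Then $0\le M^2=1-k$. By \eqref{eq: bad} and \eqref{eq: W3} we get $k=1$ and $W=W^-$. As $M^2=0$, $S$ is a conic bundle. The product $\alpha\beta$ is anti-invariant for all $\beta$ in the two-dimensional space $\ker\tr_p$, so $\alpha$ is an eigenvector by Lemma \ref{lem: hyp}. It is anti-invariant because $q(X)=0$. So the image of $p^*$ is the Prym variety of $g$, on which the theta divisor has degree $2$. As $n=4$, the map $p^*$ is not injective, and $\cE$ has a line bundle summand of degree $0$. The corresponding section $\Sigma$ of $\pp(\cE)$ has $H\Sigma=0$. From $\deg\cE=2$ and $H^2S=3$ we get $\deg\cM=1$, hence $S\Sigma=-1$. So $\Sigma\subset S$, against the ampleness of $L$.
\smallskip

{\em Step 3: in case (c) the surface $S$ is ruled.} Otherwise $LK=1$ gives $k\le1$, so $\pi$ has a non-reduced fiber by \eqref{eq: bad} and \eqref{eq: W3}. By \cite[Ch.~VI]{Be}, the minimal model of $S$ is then a free quotient $(D\times F)/G$ with $F$ elliptic and $D/G=E$, and the multiple fibers lie over the branch points of $D\to E$. By $LK=1$ and the canonical bundle formula, $k=0$ and there is exactly one branch point. So $S$ is determined by $E$ and $F$ up to countably many choices. Since $h^0(N)\le1$, the pairs $(S,C)$ have at most $3$ moduli. The same reasoning applies to all surfaces near $X$, and this contradicts \eqref{eq: bad}.
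\smallskip

{\em Step 4: $S$ is a conic bundle and $k=5$.} By \eqref{eq: bad} and \eqref{eq: W3} we have $k\ge2$. A singular fiber of a ruling contains two $(-1)$-curves or a multiple one. So we can reach a $\pp^1$-bundle $S_0$ by contracting $k$ curves that meet the successive images of $C$ with multiplicities $m_i\le n/2$. As $L$ is ample, $m_i\ge2$, and the curves with $m_i=2$ are disjoint $(-1)$-curves of $S$. Every divisor $C_0$ on $S_0$ with $C_0F=n$ satisfies $C_0^2+nK_{S_0}C_0=0$. Together with $C^2=1-k$ and $KC=1+k$ this gives
$$\sum_{i=1}^k(m_i-1)(n-m_i-1)=n+1.$$
Each term is at least $n-3$, so $n\le7$, and the solutions $(n;m_i)$ are
$$(7;2,2),\qquad(6;2,3),\qquad(5;2,2,2),\qquad(4;2,2,2,2,2).$$

Suppose that $k\le3$. Contract $j$ curves with $m_i=2$, taking $j=1$ if $k=2$ and $j=3$ if $k=3$. The resulting pair $(S_1,C_1)$ has finitely many automorphisms and determines $X$ up to finitely many choices. Since $h^1(T_{S_1})-h^0(T_{S_1})=2(k-j)$, by \eqref{eq: bad} the curve $C_1$ moves on $S_1$ in a family of curves of geometric genus $2$, of dimension at least $4-2(k-j)$. By \cite{AC}, the dimension of such a family is at most $h^0(N')$, where $N'$ is the normal sheaf of the normalized general member modulo torsion. Here $\deg N'\le C^2+2j$. For $k=2$ we get $2\le h^0(N')\le1$, and for $k=3$ we get $4\le h^0(N')\le3$. Hence $k=5$ and $n=4$.
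\smallskip

{\em Step 5: $H^0(\cL(B))=0$.} We are in the situation of \S\ref{ssec: conic} with $d=3$, so $\deg\cL(B)=0$. Suppose that $\cL(B)$ is trivial. Note that $\alpha\ne\omega_+$, because $q(X)=0$.

Assume first that $\alpha=\omega_-$. Then $\iota'$ acts on $\pp(\cE)$ over $E$. In a general fiber it permutes the four points of $C$ by a double transposition, so it preserves every conic through them. Hence $\iota'$ acts on $S$ and on $X$. It acts as $-1$ on $W\cong\langle\omega_+\omega_-\rangle$, so $H^2(T_X)^{\iota'}=0$. At the image of a Weierstrass point it exchanges the two branches of $X$, so it acts trivially on the fiber of $\cL$ there. Since $B$ is a fiber of $Y\to Y/\iota'=\pp^1$, the bundle $\cL\cong\OO_Y(-B)$ is equivariantly the pull-back of $\OO_{\pp^1}(-1)$. So $H^1(\cL)^{\iota'}=0$ and $(T^2)^{\iota'}=0$. The fixed locus of $\iota'$ in $\Def(X)$ is therefore smooth, and its tangent space maps onto $H^0(\cT^1_X)^{\iota'}$. This space is not zero, as $\iota'$ exchanges the two pinch points. We obtain a deformation over a disc that is not locally trivial, a contradiction.

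Assume now that $\alpha\ne\omega_-$, so $H^2(T_X)=0$. Then $\Def\lt(X)$ is smooth of dimension $4$, and $\dim T^1=6$ and $\dim T^2=2$ at each of its points. So in suitable coordinates $(\lambda,a)\in\C^4\times\C^2$ the space $\Def(X)$ is defined by two equations in the ideal $(a_1,a_2)^2$, and its support is $\{a=0\}$. It follows that the length of the slice $\{\lambda=\text{const}\}$ does not depend on $\lambda$. This length exceeds $4$ exactly when the two quadratic parts have a common non-trivial zero. Equivalently, some first order deformation of $X_\lambda$ that is not locally trivial extends to second order.

Such a first order deformation is locally trivial off $B$ and has the form $u^2=v^2w+2a_itv$ at the two pinch points, with $(a_1,a_2)\ne0$. As $H^2(T_{X_\lambda})=0$, it extends if and only if it has local extensions that are locally isomorphic on overlaps. By \eqref{eq: pinch}, this means that $\cL(B)$ has a section with polar parts $-a_i^2/w$. So the length exceeds $4$ exactly when $\cL(B)$ is trivial on $X_\lambda$. We conclude that $\cL(B)$ is trivial for all $\lambda$.

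However, the slopes of $S^2\cE$ are at most $1$, so those of $\cF$ are at least $0$. As $\deg\cM=-1$, we get $H^1(\cF\otimes\cM^{-1})=0$. Thus $X$ deforms along with $\cM\in\Pic^{-1}(E)$, and $\cL(B)$ varies in this family by \S\ref{ssec: conic}. This contradiction completes the proof.
\end{proof}

\end{document}
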